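# Exact and Geodesically Complete Bounce Cosmologies in Generalized Coupling Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Friedmann equations of the Minimal Exponential Measure (MEMe) model without expanding in its coupling $q$. The known first-order bounce turns out to be a curvature singularity of the matter metric. We then construct a generalized coupling theory in which the bounce is exact. For a large class of causal fluids, every non-tilted solution of Bianchi type I–VIII bounces once and has a causally geodesically complete matter metric. Both metrics are regular at the bounce, and the flat solution has no ghost or gradient instability. For a massless scalar field, the bounce and past completeness hold for an open set of initial data without symmetry.

## 1. Introduction

General Relativity (GR) describes the expansion of the universe with great accuracy, but it predicts that this expansion began in a singularity. Bouncing cosmologies replace the singularity with a transition from an earlier contraction [1]. They usually need additional fields, and they are often unstable to anisotropy or to short-wavelength perturbations.

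Generalized coupling theories offer a more economical setting [2,3]. Matter couples to a metric $\mathfrak g$, which a non-dynamical tensor relates to the gravitational metric $g$. There are no new degrees of freedom, and GR holds in vacuum. Troisi and Carloni [4] found a bounce in the simplest such theory, the MEMe model, for a single fluid in a flat Friedmann–Lemaître–Robertson–Walker (FLRW) geometry. Their solution holds at first order in the coupling $q$. They left open the effects of perturbations, anisotropy, inhomogeneity and mixtures of fluids.

Related theories suggest that these questions are serious. At the bounce of Eddington-inspired Born–Infeld gravity [5] the auxiliary metric degenerates, and tensor modes and shear diverge [6,7]. Palatini theories admit anisotropic bounces [8], but singular perturbations have been found at their dust bounces [9]. Stable bounces are known with a preferred foliation [10], or with a non-minimally coupled scalar [11]. A recent complete model requires the Einstein-frame lapse to change sign [12].

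Here we show that the flat MEMe bounce does not survive beyond the linear approximation. We then obtain an exact bounce by changing only the algebraic functions that define the coupling. Its properties are the following.

1. It occurs for all fluids with $0\le p/\rho\le dp/d\rho\le1$, in all non-tilted Bianchi I–VIII geometries with $\Lambda\ge0$, however large the anisotropy. The metric $\mathfrak g$ is causally geodesically complete.
2. The flat FLRW solution has no ghost or gradient instability, and no mode propagates faster than light.
3. For a massless scalar field, the bounce and past completeness are nonlinearly stable without any symmetry.

We use two known ideas: the map from auxiliary-field theories to GR with modified matter [13], and the fact that a singular Einstein frame can correspond to a regular matter frame [11,14].

Section 2 examines the MEMe bounce and introduces the new coupling. Section 3 solves the theory in the Einstein frame, and Section 4 derives the bounce in the Jordan frame. Section 5 treats stability, and Section 6 contains our conclusions.

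We set $c=1$ and $\kappa=8\pi G$. The symbols $C$ and $c_0$ denote positive constants, and $a\asymp b$ means $c_0b\le a\le Cb$.

## 2. Basic Equations and Constraints on the Bounce

A generalized coupling theory is defined by [2]

$$
I=\int d^4x\left\{\left[\frac{R-2\Lambda}{2\kappa}+\frac{1-F(A)}{q}\right]\sqrt{-g}+L_m[\phi,\mathfrak g]\sqrt{-\mathfrak g}\right\},\qquad 
\mathfrak g_{\mu\nu}=\Psi(A)A_\mu{}^\alpha A_\nu{}^\beta g_{\alpha\beta}. \tag{1}
$$

We refer to $g$ as the Einstein frame and to $\mathfrak g$ as the Jordan frame. For a perfect fluid with $g$-unit velocity $U$,

$$
\mathfrak g_{\mu\nu}=-N^2U_\mu U_\nu+Y^2(g_{\mu\nu}+U_\mu U_\nu),\qquad N,Y>0 . \tag{2}
$$

If $g$ is FLRW with proper time $t$, scale factor $S$ and curvature $k$, then $\mathfrak g$ has proper time $d\tau=N\,dt$ and scale factor $\mathbb S=YS$. (Ref. [4] prints the reciprocal relation between $t$ and $\tau$.) The Hubble rates are $H=\dot S/S$ and $\mathbb H=d\ln\mathbb S/d\tau$.

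For any $F$ and $\Psi$, the gravitational equation (Eq. (36) of [2]) has a perfect fluid source with $\rho_E+p_E=NY^3(\rho+p)$. For $k=0$ it follows that

$$
\dot H=-\tfrac{\kappa}{2}NY^3(\rho+p). \tag{3}
$$

The null energy condition therefore forbids a flat Einstein-frame bounce in the entire class. Moreover, if $H(t_1)>0$, then $S(t)\le S(t_1)e^{H(t_1)(t-t_1)}$ for $t<t_1$. The past affine length of a Jordan null geodesic is thus bounded:

$$
\int^{t_1} NYS\,dt\le \frac{S(t_1)}{H(t_1)}\,\sup NY .
$$

The MEMe model has $\Psi=e^{(4-\operatorname{tr}A)/2}$ and $F=\Psi^2\det A$. On the branch used in [2–4], its field equation gives $\operatorname{tr}A=N+3Y=4$, so $NY\le4/3$. Hence, *for either sign of $q$ and any matter obeying the null energy condition, every non-static flat FLRW solution of the MEMe model is null incomplete in the Jordan frame.* The case $H(t_1)<0$ follows by time reversal.

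We can also see how the solution ends. Take $q<0$ as in [4], $p=w\rho$ with $0\le w\le1$, and $x=|q|\rho$. The exact coupling tensor [2] has

$$
N=\frac{4(1-x)}{4+(3w-1)x},\qquad Y=\frac{4(1+wx)}{4+(3w-1)x}. \tag{4}
$$

Jordan-frame conservation gives $S\propto x^{-1/(3+3w)}/Y$, which decreases with $x$. The Friedmann equation is then solved by one quadrature:

$$
3\left(H^2+\frac{k}{S^2}\right)=\Lambda+\frac{\kappa}{|q|}\left[1-NY^3(1-x)\right]\ \ge\ \Lambda+\kappa\rho . \tag{5}
$$

The inequality holds for $x<1$, because $N+3Y=4$ implies $NY^3\le1$. For $k\le0$ and $\Lambda\ge0$, the rate $H$ never vanishes. The solution reaches $x=1$ in finite time, with $S$ and $H$ finite and nonzero. At that point $d\ln Y/d\ln x=1/(3+3w)$, so

$$
\mathbb H=\frac{H}{N\left[1+3(1+w)\,d\ln Y/d\ln x\right]}\simeq\frac{H}{2N} \tag{6}
$$

diverges. This is a curvature singularity of $\mathfrak g$.

At first order in $q$, Eq. (5) with $k=0$ becomes $3H^2=\Lambda+\kappa\tilde\rho\,[1+\frac38(1+w)^2q\tilde\rho]$, where $\tilde\rho\propto S^{-3(1+w)}$. This is the equation solved in [4]. Its right side vanishes only where the correction is at least as large as the leading term, outside the validity of the expansion.

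A complete flat bounce thus needs a coupling in which $NY$ is unbounded. We choose $\Psi=1$, $q>0$ and

$$
F=\tfrac32+\tfrac32\Delta^{2/3}-\tfrac12\Delta\,\mathfrak g^{\mu\nu}g_{\mu\nu},\qquad \Delta=\sqrt{\mathfrak g/g}=\det A. \tag{7}
$$

The trace term resembles the bimetric form of Born–Infeld gravity [7], with the two metrics exchanged. The action depends on $A$ only through $\mathfrak g$, so we vary $g$ and $\mathfrak g$ independently.

Let $\mathfrak T_{\mu\nu}$ be the Jordan-frame energy-momentum tensor and $\mathfrak T=\mathfrak g^{\mu\nu}\mathfrak T_{\mu\nu}$. Varying $\mathfrak g$ gives

$$
q\mathfrak T_{\mu\nu}=g_{\mu\nu}+\left(\Delta^{-1/3}-\tfrac12\mathfrak g^{\alpha\beta}g_{\alpha\beta}\right)\mathfrak g_{\mu\nu}.
$$

Eliminating the trace, and then varying $g$, we obtain

$$
g_{\mu\nu}=\Delta^{-1/3}\mathfrak g_{\mu\nu}+q\left(\mathfrak T_{\mu\nu}-\tfrac12\mathfrak T\,\mathfrak g_{\mu\nu}\right), \tag{8}
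$$

$$
G^\mu{}_\nu+\Lambda\delta^\mu_\nu=\kappa T^\mu{}_\nu,\qquad qT^\mu{}_\nu=\Delta\,\mathfrak g^{\mu\alpha}g_{\alpha\nu}-\tfrac12\left(1+\Delta^{2/3}\right)\delta^\mu_\nu . \tag{9}
$$

In vacuum, the determinant of (8) forces $\Delta=1$. Then $\mathfrak g=g$ and the theory is exactly GR.

When (8) holds, covariance of the interaction term gives $\nabla_\mu T^\mu{}_\nu=\Delta\,\tilde\nabla_\mu\mathfrak T^\mu{}_\nu$, where $\tilde\nabla$ is the connection of $\mathfrak g$. The conservation laws of the two frames are therefore equivalent.

## 3. Solutions in the Einstein Frame

Consider a perfect fluid whose equation of state is smooth for $\rho>0$ and satisfies

$$
0\le \frac p\rho\le c_s^2\equiv\frac{dp}{d\rho}\le1 . \tag{10}
$$

This includes $p=w\rho$ with $0\le w\le1$. It also includes any homogeneous comoving mixture of such fluids, since the middle inequality then states that the variance of the $w_i$ is non-negative. We define the particle density by $d\ln n=d\rho/(\rho+p)$, and we set

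$$
\beta=\frac{\rho-p}{\rho+p},\qquad \gamma=\frac{1-c_s^2}{1+c_s^2},\qquad 0\le\gamma\le\beta\le1 .
$$

No symmetry is assumed for the moment. Eq. (8) is diagonal in the fluid rest frame, so it implies (2), with

$$
q(\rho+p)=Y^{-2}-N^{-2},\qquad q(\rho-p)=2\left[Y^{-2}-(NY^3)^{-1/3}\right]. \tag{11}
$$

In terms of $r=N/Y>1$, $z=1-r^{-2}\in(0,1)$ and $s=YN^{-1/3}$, these equations become

$$
s=1-\tfrac12\beta z,\qquad q(\rho+p)s^3=z\sqrt{1-z},\qquad Y^2=s^3r,\qquad N^2=s^3r^3 . \tag{12}
$$

By (10), $\beta$ does not increase with $\rho$. At fixed $z$, the quantity $(\rho+p)s^3$ therefore increases from $0$ to $\infty$ with positive derivative. Each $z$ determines a unique solution of (12), and this solution is smooth in $z$. Note that $\frac12\le s\le1$.

The source in (9) is a perfect fluid with

$$
q\rho_E=\tfrac12\left[1+(NY^3)^{2/3}\right]-\frac{Y^3}{N}=\tfrac12(1+s^4r^2)-s^3,\qquad q(\rho_E+p_E)=s^3r^2z . \tag{13}
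$$

For small $z$, these reduce to $\rho_E\simeq\rho$ and $p_E\simeq p$ up to terms of order $q\rho^2$. The Einstein-frame particle density is $n_E=nY^3$, and the chemical potential is $\mu_E=(\rho_E+p_E)/n_E=N(\rho+p)/n$.

We now show that this effective fluid is well behaved. Let a prime denote $d/d\ln r$. Differentiating (11) gives

$$
\begin{aligned}
(1+c_s^2)\,z(\ln n)'&=2(1-z)(\ln N)'-2(\ln Y)',\\
(1-c_s^2)\,z(\ln n)'&=\tfrac23s(\ln N)'-2(2-s)(\ln Y)' .
\end{aligned} \tag{14}
$$

Their sum yields

$$
z(\ln n_E)'=\left(1-z+\tfrac s3\right)(\ln N)'+(s-3+3z)(\ln Y)'.
$$

Multiplying by $s^3r^2$ and comparing with (13), we obtain the first law $d\rho_E=\mu_E\,dn_E$.

Next we solve (14) together with $(\ln N)'-(\ln Y)'=1$. With $D=\frac23(1+\beta z)-\gamma z\ge\frac13$, the result is

$$
\begin{gathered}
D(\ln N)'=2-s-\gamma,\qquad D(\ln Y)'=\tfrac s3-\gamma(1-z),\\
zD(\ln n)'=(1+\gamma)J,\qquad zD(\ln n_E)'=K,\qquad zD(\ln\mu_E)'=L,
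\end{gathered} \tag{15}
$$

where

$$
\begin{aligned}
J&=\tfrac23-z+\tfrac23\beta z-\tfrac12\beta z^2,\\
K&=(1+\gamma)J+zs-3\gamma z(1-z),\\
L&=\tfrac23(1-\gamma)(1+\beta z)+\tfrac12\beta\gamma z^2 .
\end{aligned} \tag{16}
$$

For $0<z\le1$ we have $L>0$, because $\gamma=1$ forces $\beta=1$. The combination $Q=K-(1-z)L$ is affine in $\gamma$, and its values at the endpoints of $[0,\beta]$ are

$$
\begin{aligned}
Q|_{\gamma=0}&=\tfrac23zs,\\
Q|_{\gamma=\beta}&=\tfrac23z(1-\beta)^2+\tfrac23(2-5z+4z^2)\,\beta(1-\beta)\\
&\quad+\left[(1-z)^2+\tfrac1{27}+\tfrac12\left(z-\tfrac23\right)^2\left(z+\tfrac43\right)\right]\beta^2 .
\end{aligned}
$$

Both are positive, since $2-5z+4z^2$ has no real root. Hence $K>(1-z)L\ge0$ for $0<z\le1$. It follows that $n_E$ increases strictly with $z$, and that the effective sound speed satisfies

$$
0<c_E^2=\frac{d\ln\mu_E}{d\ln n_E}=\frac LK<r^2 . \tag{17}
$$

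It remains to examine the two ends of the interval. As $z\to0$, we have $N,Y\to1$ and $n_E,\rho_E\to0$. Since $\mu_E$ increases with $n_E$, the first law gives $0<\rho_E\le Cn_E$ for $n_E\le1$.

As $z\to1$, Eq. (12) gives $\rho\asymp1/r$. Since $1\le d\ln\rho/d\ln n\le2$, we have $c_0\rho\le n\le C\rho^{1/2}$. Thus, for large $r$,

$$
Y\asymp r^{1/2},\qquad N\asymp r^{3/2},\qquad \rho_E\asymp r^2,\qquad c_0r^{1/2}\le n_E\le Cr . \tag{18}
$$

The map $z\mapsto n_E$ is therefore a diffeomorphism from $(0,1)$ onto $(0,\infty)$. *The theory is exactly equivalent to GR with a smooth barotropic fluid, and $\mathfrak g$ is a smooth pointwise function of $(g,U,n_E)$.*

A massless scalar field, $L_m=-\frac12\mathfrak g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$, is simpler still. Eq. (8) reads $g=\Delta^{-1/3}\mathfrak g+q\,d\phi\otimes d\phi$. Setting $X=-g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ and taking determinants, we find $\Delta^{2/3}=1+qX$. Hence

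$$
\mathfrak g_{\mu\nu}=\sqrt{1+qX}\,\left(g_{\mu\nu}-q\,\partial_\mu\phi\,\partial_\nu\phi\right). \tag{19}
$$

Substitution gives $\Delta\mathfrak g^{\mu\nu}\partial_\nu\phi=\nabla^\mu\phi$ and $T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+\frac12Xg_{\mu\nu}$. So $(g,\phi)$ obeys the unmodified Einstein–scalar equations. The map (19) is one of the disformal symmetries of the wave equation found by Falciano and Goulart [15]. For $X>0$ it is the case $w=1$ of (12), with $Y^4=r^2=1+qX$.

We now turn to homogeneous solutions with $\Lambda\ge0$. Let $g=-dt^2+h$ be of Bianchi type I–VIII, with the fluid at rest. The flat and open FLRW metrics are special cases. The spatial scalar curvature of these types satisfies ${}^{(3)}\!R\le0$ [16].

Let $\Theta=\frac12\dot h$ have trace $\theta$ and shear $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$. Following Wald [16], put $\Sigma=\sigma^2-\frac12{}^{(3)}\!R\ge\sigma^2$. The field equations give

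$$
\dot n_E=-\theta n_E,\qquad \tfrac13\theta^2=\kappa\rho_E+\Lambda+\Sigma,\qquad \dot\theta=-\tfrac13\theta^2-2\sigma^2-\tfrac\kappa2(\rho_E+3p_E)+\Lambda . \tag{20}
$$

Thus $\theta$ never vanishes, and we orient time so that $\theta>0$. Since $\sigma^2\le\theta^2/3$, the eigenvalues of $\Theta$ lie in $[-\theta/3,\theta]$. Differentiating the constraint gives

$$
\frac{d\Sigma}{d\ln n_E}=\tfrac23\Sigma+\tfrac43\sigma^2\in\left[\tfrac23\Sigma,\,2\Sigma\right].
$$

Consequently

$$
\Sigma\le Cn_E^2\quad(n_E\ge1),\qquad \Sigma\le Cn_E^{2/3}\quad(n_E\le1). \tag{21}
$$

On any compact interval of $\ln n_E$, the pair $(h,\Theta)$ stays in a compact set and $\theta$ is bounded away from zero. The solution therefore exists for all $0<n_E<\infty$. By (18) and (21), $\theta\asymp r$ as $n_E\to\infty$.

## 4. The Bounce Solutions in the Jordan Frame

The Jordan density $n$, unlike $n_E$, is not monotonic in $z$. By (15), its derivative has the sign of $J$. This function tends to $\frac23$ as $z\to0$ and is negative near $z=1$.

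At any zero of $J$, the density is stationary, and so is $\beta$. At such a point

$$
\frac{dJ}{dz}=-1+\tfrac23\beta-\beta z<0 .
$$

Hence $J$ has exactly one zero $z_*$, and it is simple. The density rises from zero to a maximum $\rho_*$ at $z_*$, and returns to zero as $z\to1$. The bound $\rho\le\rho_*$ holds pointwise in every fluid solution, with or without symmetry.

In a Bianchi solution, $z$ decreases from $1$ to $0$, and the mean Jordan scale factor is $\mathbb S\propto n^{-1/3}$. *The universe contracts from infinite size, bounces exactly once, and expands to infinite size.* At the bounce, $N$, $Y$ and $\theta$ are finite and positive, and both metrics are smooth.

For an FLRW geometry with $p=w\rho$, the constant $\beta=(1-w)/(1+w)$ makes (12) and (13) explicit in $z$. The exact solution is

$$
\rho=\frac{z\sqrt{1-z}}{q(1+w)s^3},\qquad \mathbb S=\left(\frac{\rho_0}{\rho}\right)^{\frac1{3(1+w)}},\qquad S=\frac{\mathbb S}{Y},\qquad 
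\tau=\int\frac{N\,d\ln S}{\sqrt{(\kappa\rho_E+\Lambda)/3-k/S^2}} . \tag{22}
$$

The bounce occurs at the positive root of $3\beta z^2+(6-4\beta)z-4=0$:

| Fluid | $z_*$ | $q\rho_*$ |
|---|---|---|
| Dust | $(\sqrt{13}-1)/3$ | $\approx1.74$ |
| Radiation | $(2\sqrt{10}-4)/3$ | $\approx0.53$ |
| Stiff matter | $2/3$ | $1/(3\sqrt3)$ |

For $w=1$, $k=0$ and $\Lambda>0$, the scale factors are elementary:

$$
S^3=\sinh(\sqrt{3\Lambda}\,t),\qquad \mathbb S^4=S^4+\frac{2q\Lambda}{\kappa S^2}.
$$

The bounce is asymmetric. As $z\to1$, we have $s\to s_\infty=(1+3w)/(2+2w)$ and $(1+\gamma)J/K\to-2/(1+3w)$. Using $\mathbb H=(1+\gamma)JH/(KN)$, we find in the remote past

$$
3\mathbb H^2\simeq\frac{(1+3w)^2}{8(1+w)^3}\,\kappa\rho . \tag{23}
$$

The early contraction thus follows the usual law $\mathbb S\propto|\tau|^{2/(3+3w)}$, but with a weaker gravitational constant than the late expansion.

We next prove that $\mathfrak g=-N^2dt^2+Y^2h$ is causally geodesically complete for every Bianchi solution of Section 3. Let a geodesic have mass $m\in\{0,1\}$ and spatial momentum $\pi_i$, with $|\pi|^2=h^{ij}\pi_i\pi_j$. Since $N$ and $Y$ depend only on time, $d|\pi|^2/dt=-2\Theta^{ij}\pi_i\pi_j$. For $\pi\neq0$ this gives $-\frac13\le d\ln|\pi|/d\ln n_E\le1$.

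The slices are complete, so the geodesic extends to all values of $n_E$. Its affine parameter $\lambda$ satisfies

$$
\left|\frac{d\lambda}{d\ln n_E}\right|=\frac{N}{\theta\sqrt{m^2+|\pi|^2/Y^2}} . \tag{24}
$$

There are three cases.

- Towards the past, $|\pi|\le Cn_E\le Cr$. By (18), the square root is at most $Cr^{1/2}$, while $N/\theta\asymp r^{1/2}$.
- Towards the future with $\Lambda=0$, we have $N,Y\to1$, $\theta\le Cn_E^{1/3}$ and $|\pi|\le Cn_E^{-1/3}$.
- Towards the future with $\Lambda>0$, we have $\theta\to\sqrt{3\Lambda}$ and $\sigma\to0$. Then $\Theta$ is eventually positive and $|\pi|$ is bounded.

In each case (24) is bounded below by a positive constant. Since $\ln n_E$ ranges over the whole real line, *every causal geodesic of $\mathfrak g$ is complete in both directions.*

Closed FLRW solutions are complete as well. If $S\to0$ at one end, then $|\theta|\le Cr$ and the first estimate applies. Otherwise $S$ is bounded away from zero at that end. Then $H$ and $|\pi|$ are bounded, $t$ has infinite range, and $N,Y\ge2^{-3/2}$, so the affine length is again infinite.

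For $p=w\rho$ with $w<1$, the Jordan curvature also vanishes in the remote past. Here $n_E\asymp r^{s_\infty}$ with $s_\infty<1$. By (21), the ratio $\sigma/\theta=O(r^{s_\infty-1})$ is integrable in $\ln n_E$. So $h/S^2$, where $S=\mathbb S/Y$, converges to a non-degenerate metric. The Jordan slices then have connection coefficients $O(\mathbb S^{-1})$ and curvature $O(\mathbb S^{-2})$.

Their expansion tensor is $N^{-1}(\Theta^i{}_j+\delta^i_j\dot Y/Y)$. By (15), each of $\dot Y/Y$, $\dot N/N$ and $\dot z$ equals $\theta$ times a function of $z$ that is smooth at $z=1$. The Einstein evolution equation gives $\dot\Theta^i{}_j=O(r^2)$. Hence the expansion tensor is $O(r^{-1/2})$, and its $\tau$-derivative is $O(r^{-1})$. By the Gauss, Codazzi and Ricci equations, the Riemann tensor of $\mathfrak g$ tends to zero in a comoving orthonormal frame.

## 5. Stability of the Bounce

The equivalence of Section 3 determines the linear perturbations of the flat FLRW solution. The comoving curvature perturbation $\zeta$ and the tensor modes $\chi_{ij}$ have the standard action [17]

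$$
I_2=\frac1\kappa\int dt\,d^3x\,S^3\left\{\frac{\epsilon}{c_E^2}\left[\dot\zeta^2-c_E^2\frac{(\nabla\zeta)^2}{S^2}\right]+\frac18\left[\dot\chi_{ij}^2-\frac{(\nabla\chi_{ij})^2}{S^2}\right]\right\},\qquad \epsilon=\frac{\kappa(\rho_E+p_E)}{2H^2}. \tag{25}
$$

By (13) and (17), $\epsilon$ and $c_E^2$ are positive and smooth at all times. There is thus no ghost or gradient instability, and the bounce is a regular point of the perturbation equations. Jordan-frame perturbations are smooth pointwise functions of the Einstein-frame ones, so they are regular too. Measured with $\mathfrak g$, sound travels at speed $c_E/r<1$ and gravitational waves at speed $1/r<1$.

For $p=w\rho$ with $w<1$, each Fourier mode also has a finite limit as $\tau\to-\infty$. Indeed, this limit corresponds to a finite value of $t$, at which $\epsilon$ and $c_E^2$ have positive limits. In addition, $\int dt/S^3\propto\int dn_E/\theta$ converges, because $\theta\asymp n_E^{1/s_\infty}$. The first-order systems for $(\zeta,S^3\epsilon\dot\zeta/c_E^2)$ and $(\chi_{ij},S^3\dot\chi_{ij})$ therefore have integrable coefficients.

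For the massless scalar we can go beyond linear theory. Set $\kappa=1$ and $\Lambda=0$, and consider the Kasner solutions on $\mathbb T^3$,

$$
g=-dt^2+\sum_{a=1}^3t^{2\alpha_a}(dx^a)^2,\qquad \phi=B\ln t,\qquad \sum\alpha_a=1,\qquad B=\Big(1-\sum\alpha_a^2\Big)^{1/2}, \tag{26}
$$

with all $\alpha_a>0$. The flat FLRW solution has $\alpha_a=1/3$. We pose data at $t=1$ and assume $qB^2<2$, which places the data after the bounce.

We need the following theorem of Fournodavlos, Rodnianski and Speck (Theorem 6.1 of [18], with the low-order norms defined in their Section 3). Their subcriticality condition is equivalent to $\alpha_a>0$ in three dimensions. Take constant-mean-curvature Einstein–scalar data at a sufficiently small distance $\varepsilon$ from those of (26), in a Sobolev norm of high order. Then the solution exists on $(0,1]\times\mathbb T^3$, with zero shift and lapse $\ell$.

Moreover, it has an orthonormal frame $e_0=\ell^{-1}\partial_t$, $e_a=e_a^i\partial_i$, with second fundamental form $k_{ab}$ and spatial connection coefficients $\omega_{abc}$, such that

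$$
\begin{gathered}
t|e_a^i|\le C,\\
|\ell-1|+|tk_{ab}+\alpha_a\delta_{ab}|+t|\omega_{abc}|+\|te_0\phi-B\|_{W^{1,\infty}}+\|te_a\phi\|_{W^{1,\infty}}\le C\varepsilon ,
\end{gathered} \tag{27}
$$

uniformly in $t$. Through (19), each such solution defines a solution of our theory.

Let $\phi_1$ be the minimum of $\phi$ at $t=1$. We claim that, *for small $\varepsilon$, the metric $\mathfrak g$ on the region $\phi<\phi_1$ is past causally geodesically complete, and every flow line of the scalar field bounces exactly once.*

We first estimate the Hessian of $\phi$. From (27),

$$
\begin{aligned}
\nabla_a\nabla_b\phi&=e_ae_b\phi+k_{ab}e_0\phi-\omega_{abc}e_c\phi=t^{-2}\left[-B\alpha_a\delta_{ab}+O(\varepsilon)\right],\\
\nabla_a\nabla_0\phi&=e_ae_0\phi+k_{ab}e_b\phi=t^{-2}O(\varepsilon).
\end{aligned}
$$

The wave equation then gives $\nabla_0\nabla_0\phi=t^{-2}[-B+O(\varepsilon)]$.

We also have $t\sqrt X=B+O(\varepsilon)$ and $t\partial_t\phi=B+O(\varepsilon)$. The level sets $\phi\le\phi_1$ are therefore compact spacelike graphs over $\mathbb T^3$. Their unit normal is $U=-\nabla\phi/\sqrt X=e_0+O(\varepsilon)$. Their expansion tensor $\Theta$ is the restriction of $-\nabla\nabla\phi/\sqrt X$, so

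$$
t\Theta\ \text{has eigenvalues}\ \alpha_a+O(\varepsilon),\qquad t\theta=1+O(\varepsilon). \tag{28}
$$

We now use $\phi$ as time and carry the spatial coordinates along $U$. Then $\partial_\phi=X^{-1/2}U$, and

$$
\mathfrak g=-\mathcal N^2d\phi^2+Y^2h,\qquad \mathcal N^2=\frac{Y^6}{X},\qquad Y^4=1+qX .
$$

The wave equation reads $U(\ln X)=-2\theta$. With $z=qX/(1+qX)$, it implies

$$
U(\ln Y)=-\tfrac12z\theta,\qquad U(\ln\mathcal N)=\left(1-\tfrac32z\right)\theta . \tag{29}
$$

Since $\theta>0$, the quantity $qX$ decreases strictly along each flow line, from $\infty$ to $qB^2+O(\varepsilon)<2$. The Jordan volume expansion is $Y^{-3}(1-\frac32z)\theta$. It changes sign exactly once, from negative to positive, at $qX=2$. There the density $\rho=X/[2(1+qX)^{3/2}]$ attains its maximum $1/(3\sqrt3\,q)$. This proves the bounce.

For completeness, take a past-directed causal geodesic of $\mathfrak g$ and set $\mathcal E=\mathcal N^2|d\phi/d\lambda|$. This is the momentum conjugate to $\phi$, so its evolution involves no spatial derivative of the metric. Let $v\le1$ be the Jordan speed of the geodesic and $\hat v$ its $h$-unit direction. Using (29),

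$$
\frac{d\ln\mathcal E}{d(-\phi)}=X^{-1/2}\left\{\left(\tfrac32z-1\right)\theta+v^2\left[\Theta(\hat v,\hat v)-\tfrac12z\theta\right]\right\}. \tag{30}
$$

The braces are affine in $v^2$. Since $z<1$, they are at most $\theta/2$ at $v=0$, and at most $\Theta(\hat v,\hat v)$ at $v=1$. By (28), the right side of (30) is at most $(b+C\varepsilon)/B$, where

$$
b=\max\{\tfrac12,\alpha_1,\alpha_2,\alpha_3\}<1 .
$$

On the other hand, for $\phi\le\min(\phi_1,0)$,

$$
\mathcal N^2\ge q^{3/2}\sqrt X\ge \frac{c_0}{t}\ge c_0\,e^{(1-C\varepsilon)|\phi|/B}.
$$

Combining the two estimates gives

$$
\frac{d\lambda}{d(-\phi)}=\frac{\mathcal N^2}{\mathcal E}\ge c_0\,e^{(1-b-C\varepsilon)|\phi|/B}\ge c_0 \tag{31}
$$

for small $\varepsilon$. On bounded intervals of $\phi$, the energy $\mathcal E$ is bounded and the slices are compact, so the geodesic cannot terminate there. By (31), it cannot reach $\phi=-\infty$ at finite $\lambda$ either. This proves the claim.

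## 6. Discussion and Conclusions

The first-order bounce of [4] is absent from the full MEMe model. The constraint $\operatorname{tr}A=4$ bounds the ratio of the two metrics, so the Jordan frame inherits the incompleteness of the Einstein frame.

The coupling (7) removes this obstruction without adding any field. Its bounce is exact, and it persists for fluid mixtures, negative spatial curvature and arbitrarily large anisotropy. For a massless scalar it also persists under small inhomogeneous perturbations at the nonlinear level.

The mechanism explains this robustness. The bounce is the point at which the Jordan density, regarded as a function of the Einstein density, has a maximum. The Einstein-frame equations are regular there. In the Born–Infeld bounce, by contrast, the auxiliary metric degenerates at the turning point [6,7].

The result has definite limits. Completeness refers to $\mathfrak g$, which governs matter and light. The metric $g$, which governs gravitational waves, remains past incomplete. Eq. (3) shows that this is unavoidable for expanding flat solutions of any generalized coupling theory with ordinary matter. A similar distinction between the two notions of completeness arises in scalar-tensor theories [19].

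Our analysis is also classical. The speed $1/r$ of gravitational waves tends to zero as $\tau\to-\infty$, and we have not determined a strong-coupling scale for that regime. The result without symmetry concerns the massless scalar and the past direction only. Finally, the bounds on $q$ derived for the MEMe model [2,3] must be recomputed for (7). This calculation, and the spectrum of perturbations in the contracting phase, are needed before the model can be compared with observations.
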